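# Large Isoperimetric Regions and Foliations by CMC and Willmore Type Half-Spheres at Infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relative isoperimetric problem for large volumes in asymptotically flat half-spaces of dimension $n\ge3$, together with its capillary version for acute contact angles. We assume no asymptotic symmetry and no sign of the curvature. The mass determines the first correction to the Euclidean profile. If it is positive, minimizers exist for all large volumes and are smooth, almost round and centered. We give explicit curvature conditions under which they are unique and foliate the end. The condition for a foliation is optimal: beyond it there are mean convex domains in $\mathbb R^3$ whose large isoperimetric regions are unique but not nested. We also foliate the region above a catenoidal end by half-spheres of Willmore type.

## 1 Introduction

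Let $(M,g)$ be a Riemannian $n$-manifold with boundary $S$ and fix $\theta\in(0,\frac\pi2]$. For $E\subset M$ of finite volume and perimeter, let $\Sigma_E$ be its reduced boundary in $M\setminus S$ and $D_E$ its trace on $S$. The *capillary energy* and its *profile* are
$$\mathcal F[E]:=\mathcal H^{n-1}_g(\Sigma_E)-\cos\theta\,\mathcal H^{n-1}_g(D_E),\qquad I(V):=\inf\{\mathcal F[E]\mid |E|_g=V\}.$$
Critical points have constant mean curvature and meet $S$ at the angle $\theta$. We call them *CMC surfaces*. For $\theta=\frac\pi2$ this is the relative isoperimetric problem.

If $M=\bar\Omega\subset\mathbb R^3$, one can also consider the Willmore energy $\mathcal W=\frac14\int H^2$ on surfaces of fixed area that meet $S$ orthogonally. Its critical points are said to be of *Willmore type*. They satisfy
$$W=\alpha H,\qquad \partial_\eta H+\mathrm{II}^S(\nu,\nu)H=0\ \text{ along the boundary},\tag{1.1}$$
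where $W$ is the Willmore operator and $\eta$ the interior conormal.

Small half-spheres solving these problems were constructed by Bellettini and Fusco [4] and by Alessandroni and Kuwert [1]. Metsch [15] showed that they foliate a deleted neighborhood of a boundary point if their centers move more slowly than their radii grow, and that they fail to do so if the centers move faster. We treat large half-spheres, and we also decide whether the CMC ones are global minimizers.

Let $n\geq 3$. A smooth, connected and complete $(M,g)$ is an *asymptotically flat half-space* if the complement of a compact set has a chart onto $\{x\in\mathbb R^n_+\mid |x|>1\}$ with
$$|\partial^k(g-\delta)|\le C|x|^{-\tau-k}\quad (k\le4),\qquad \tau>\tfrac{n-2}2,$$
and if the scalar curvature $\operatorname{Sc}$ and the mean curvature $H^S$ of $S$ are integrable. Here $H^S>0$ for a ball. Up to normalization, the *mass* of Almaraz, Barbosa and de Lima [2] is
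$$m:=\lim_{r\to\infty}\Big(\int_{\{|x|=r,\,x_n\ge0\}}(\operatorname{div}g-\nabla\operatorname{tr}g)\cdot\frac xr+\int_{\{|x|=r,\,x_n=0\}}g\big(e_n,\tfrac xr\big)\Big),\tag{1.2}$$
with Euclidean operators and measures. Euclidean domains lying above an asymptotically flat graph $\psi$ outside a compact set are examples. For these, $m=2\lim\int_{|x|=r}\partial_r\psi$ (Appendix A.3), which is a multiple of Volkmann's exterior mass [19].

In $\mathbb R^n_+$ the minimizers are the caps
$$B_{a,\lambda}:=\{x\in\mathbb R^n_+\mid |x-y|<\lambda\},\qquad y=y(a,\lambda):=(a,-\lambda\cos\theta),\quad a\in\mathbb R^{n-1}.$$
We denote the spherical face by $\Sigma_{a,\lambda}$ and its boundary by $\Gamma_{a,\lambda}$, and we put $\omega:=\frac{x-y}{|x-y|}$. Define $\lambda_V$ by $|B_{0,\lambda_V}|=V$. The Euclidean profile is $I_0(V)=nV/\lambda_V$. It is concave, with $I_0'(V)=(n-1)/\lambda_V$.

**Theorem 1.1 (Minimizers).** *Every asymptotically flat half-space satisfies*
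$$I(V)=I_0(V)-\tfrac14\sin^2\theta\,\max\{m,0\}\,\lambda_V+o(\lambda_V)\qquad\text{as }V\to\infty.\tag{1.3}$$
*If $m>0$, minimizers exist for all large $V$. Each of them is the region enclosed by one smooth CMC disc, and these discs, scaled by $1/\lambda_V$, converge to $\Sigma_{0,1}$ in $C^{2,\alpha}$.*

For uniqueness and foliation, the distribution of the curvature at infinity matters. Let $m\neq0$. For unit vectors $e\in\mathbb R^{n-1}$ put
$$\langle f\rangle:=\frac\lambda m\Big(\int_{\Sigma_{a,\lambda}}f\operatorname{Sc}+\frac2{\sin\theta}\int_{\Gamma_{a,\lambda}}fH^S\Big),$$
$$Q(e):=\langle(\omega\cdot e)^2\rangle,\qquad L(e):=\langle(\omega\cdot e)(1-\omega_n\cos\theta)\rangle.$$
With upper limits taken as $\lambda\to\infty$ and $a/\lambda\to0$, let
$$q_\infty:=\limsup\max_eQ(e),\qquad v_\infty:=\limsup\max_e\Big(Q(e)+\frac{L(e)}{\sin\theta}\Big).$$
Since $L$ is odd, $q_\infty\le v_\infty$. Both vanish if $\operatorname{Sc}=o(|x|^{-n})$ and $H^S=o(|x|^{1-n})$.

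**Theorem 1.2 (CMC Case).** *Let $(M,g)$ be an asymptotically flat half-space with $m\ne0$.*

1. *If $q_\infty<1$, there is a smooth family $(E_\lambda)_{\lambda>\lambda_0}$ of regions of strictly increasing volume, bounded by almost round CMC discs with $H=(n-1)/\lambda$. If $m>0$, then for every large $V$ the member of volume $V$ is the only minimizer.*
2. *If $v_\infty<1$, these discs foliate the complement of a compact set.*
3. *For every $v\in(1,2)$ there is a strictly mean convex domain in $\mathbb R^3$ with $m>0$, $q_\infty<1$ and $v_\infty=v$ for which $(E_\lambda)_{\lambda>\lambda_1}$ is not nested for any $\lambda_1$.*

**Theorem 1.3 (Willmore Case).** *Let the smooth domain $\Omega\subset\mathbb R^3$ agree outside a compact set with $\{x_3>\psi\}$, where*
$$\psi=b\log|x|+c+O(|x|^{-1-\epsilon}),\qquad b\neq0,\quad\epsilon\in(0,1],$$
*with the corresponding decay of all derivatives. Then the complement of a compact subset of $\bar\Omega$ is foliated by almost round half-spheres of Willmore type with areas $2\pi\lambda^2$, $\lambda>\lambda_0$.*

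By [18], every embedded minimal end of finite total curvature that is not asymptotic to a plane has this form after a rigid motion.

For manifolds without boundary, CMC foliations at infinity go back to Huisken and Yau [13] and Ye [20]. General asymptotics were treated by Nerz [16] and by Eichmair and Koerber [8]. The leaves were identified as the unique large isoperimetric surfaces by Eichmair and Metzger [10] for Schwarzschild asymptotics, and by Chodosh, Eichmair, Shi and Yu [6] for $n=3$ and $\operatorname{Sc}\geq0$. Very recently Yu [21] did this for $n\ge4$ and $\operatorname{Sc}=o(|x|^{-n})$. Foliations of asymptotically Schwarzschild ends by spheres of Willmore type are due to Lamm, Metzger and Schulze [14]; see also [9].

In the presence of a non-compact boundary, the closest work is that of Almaraz and de Lima [3]. They obtain the foliation and the isoperimetric uniqueness for $n=3$, $\theta=\frac\pi2$ and metrics asymptotic to half of the Schwarzschild space, and they expect this to extend to more general asymptotics. Theorems 1.1 and 1.2 confirm that expectation. They do not follow by doubling: for $\theta=\frac\pi2$ the doubled metric is in general only Lipschitz, and for $\theta<\frac\pi2$ there is no reflection. We make no claim about obtuse angles, about $v_\infty=1$, or about CMC surfaces that are neither minimizing nor almost round.

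Our constructions use Lyapunov–Schmidt reduction as in [1, 8, 9, 15]. Two further ingredients appear without boundary in [21]: the identity in Lemma 2.1, and the use of a strong quantitative isoperimetric inequality in the sense of Fusco and Julin [11]. We use the capillary version of that inequality by Carazzato, Pascale and Pozzetta [5].

The main difficulty is that the metric changes the energy by terms of order $\lambda^{n-1-\tau}$, while the mass only contributes at order $\lambda$. In [21] this is overcome with a harmonic gauge and the Euler–Lagrange equation. We instead slice a competitor by concentric spheres and apply a potential estimate on each slice. This needs no equation, accommodates the wetting term, and allows the contact line to pass through the compact part of $M$.

Section 2 fixes notation and Section 3 constructs the critical surfaces. Section 4 proves the theorems from two lemmas, which are established in Section 5. Computations are collected in the Appendix.

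## 2 Preliminaries

### 2.1 Terminology

Norms, normals, traces and measures are Euclidean unless a metric is indicated. Latin indices run from $1$ to $n-1$ and are summed when repeated. We write $x=(x',x_n)$ and $\operatorname{tr}_\nu\sigma:=\operatorname{tr}\sigma-\sigma(\nu,\nu)$. The normal $\nu$ of $\Sigma_E$ points out of $E$. Sets that agree almost everywhere are identified. After decreasing $\tau$ we may assume
$$\tfrac{n-2}2<\tau<\tfrac{n-1}2\le n-2.$$
In particular $1\ll\lambda^{n-1-2\tau}\ll\lambda$ for large $\lambda$.

### 2.2 The Model Metric

Cutting off $g-\delta$ between the radii $R$ and $2R$ gives a metric $\bar g=\delta+\sigma$ on $\mathbb R^n_+$. It equals $g$ for $|x|\ge2R$ and satisfies
$$|\partial^k\sigma|\le C(R+|x|)^{-\tau-k}\qquad(k\le4),\tag{2.1}$$
with $C$ independent of $R$. The large number $R$ is fixed in Section 5.

A set containing $\{|x|\le2R\}$ is also viewed as a subset of $M$ containing the whole compact part. This changes its energy and volume by constants.

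Let $\mu$ be the signed measure with density $\operatorname{div}\operatorname{div}\sigma-\Delta\operatorname{tr}\sigma$ on $\{x_n>0\}$ and surface density $2\partial_i\sigma_{in}-\partial_n\sigma_{ii}$ on $\{x_n=0\}$. These are the linearizations of $\operatorname{Sc}$ and $2H^S$. For large $|x|$ they therefore equal
$$\operatorname{Sc}+O(|x|^{-2-2\tau})\qquad\text{and}\qquad2H^S+O(|x|^{-1-2\tau}).\tag{2.2}$$
Hence $\mu$ has finite total variation. The part of $\mathcal F_{\bar g}[E]-\frac{n-1}\lambda|E|_{\bar g}$ that is linear in $\sigma$ is
$$\mathcal L_\lambda[E]:=\frac12\int_{\Sigma_E}\operatorname{tr}_\nu\sigma-\frac{\cos\theta}2\int_{D_E}\operatorname{tr}_{e_n}\sigma-\frac{n-1}{2\lambda}\int_E\operatorname{tr}\sigma .$$

**Lemma 2.1.** *We have $\mu(\mathbb R^n_+)=m$ and*
$$G(a,\lambda):=\mathcal L_\lambda[B_{a,\lambda}]=-\frac1{4\lambda}\int(\lambda^2-|x-y|^2)_+\,d\mu.\tag{2.3}$$
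*Consequently, uniformly in $a\in\mathbb R^{n-1}$,*
$$G(a,\lambda)=-\frac{m\lambda}4\Big(\sin^2\theta-\frac{|a|^2}{\lambda^2}\Big)_++o(\lambda).\tag{2.4}$$

The proof is in Appendix A.1.

### 2.3 Results from the Literature

Let $E\subset\mathbb R^n_+$ have volume $|B_{0,\lambda}|$ and deficit $\mathcal D:=\mathcal F_\delta[E]-I_0(|E|)$. By [17],
$$\inf_a\lambda^{-n-1}|E\triangle B_{a,\lambda}|^2\le C(n,\theta)\,\mathcal D.\tag{2.5}$$
If $\operatorname{diam}E\le4\lambda$ and $a=|E|^{-1}\int_Ex'$, then by [5, Theorem 1.1]
$$\lambda^{-n-1}|E\triangle B_{a,\lambda}|^2+\int_{\Sigma_E}|\nu-\omega|^2\le C(n,\theta)\,\mathcal D.\tag{2.6}$$

We also use the following consequence of interior $\varepsilon$-regularity and the boundary regularity theory of De Philippis and Maggi [7].

**(R)** Let $g_k\to\delta$ in $C^2$ on a neighborhood $\mathcal U\subset\mathbb R^n_+$ of $\Sigma_{0,1}$, and let $E_k\to B_{0,1}$ in $L^1(\mathcal U)$. Suppose that $\mathcal F_{g_k}[E_k]\le\mathcal F_{g_k}[F]+\Lambda|E_k\triangle F|$ whenever $E_k\triangle F\Subset\mathcal U$. Then near $\Sigma_{0,1}$ the sets $\Sigma_{E_k}$ are eventually $C^{1,1/2}$ hypersurfaces with boundary. They satisfy uniform bounds and converge to $\Sigma_{0,1}$ in $C^1$.

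### 2.4 Almost Caps

Put $\Sigma:=\Sigma_{0,1}$ and $\ell(p):=p\cdot\omega=1-\omega_n\cos\theta>0$ for $p\in\Sigma$. An *almost cap* is a surface
$$a+\lambda f_u,\qquad f_u(p):=\Big(1+\frac{u(p)}{\ell(p)}\Big)p,$$
with $u$ small in $C^{2,\alpha}(\Sigma)$. Its boundary lies in $\{x_n=0\}$.

Fix $\varepsilon\in(0,1)$. We call $(a,\lambda)$ *admissible* if $|a|\le(1-\varepsilon)\lambda\sin\theta$ and $\lambda$ is large. In that case $\tilde g^{a,\lambda}(x):=\bar g(a+\lambda x)$ satisfies $\|\tilde g^{a,\lambda}-\delta\|_{C^4}\le C\lambda^{-\tau}$ on a fixed neighborhood of $\Sigma$. We write $\mathsf D$ for any of the operators $\lambda\partial_{a_i}$ and $\lambda\partial_\lambda$.

## 3 The Construction of Critical Surfaces

### 3.1 Construction of CMC Surfaces

Let $\tilde\nu$ be the normal of $f_u$ and $\tilde N$ the interior normal of $\{x_n=0\}$, both with respect to $\tilde g=\tilde g^{a,\lambda}$. We first solve
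$$H[u,\tilde g]=n-1+\beta_i\omega_i,\qquad\tilde g(\tilde\nu,\tilde N)=\cos\theta\ \text{ on }\partial\Sigma,\qquad\int_\Sigma u\,\omega_i=0.\tag{3.1}$$
At $(u,\tilde g)=(0,\delta)$ the mean curvature linearizes to $-(\Delta+n-1)$. The boundary condition linearizes to $\partial_su=u\cot\theta$, where $s\in[0,\theta]$ is the polar angle. This self-adjoint problem has kernel $\operatorname{span}\{\omega_i\}$ (Appendix A.2). So the linearization of (3.1) in $(u,\beta)$ is an isomorphism of the usual Hölder spaces.

For admissible $(a,\lambda)$, the implicit function theorem gives a unique small solution $(u^{a,\lambda},\beta^{a,\lambda})$. It depends smoothly on $(a,\lambda)$. Since four derivatives of the metric decay, we may differentiate (3.1) twice and obtain
$$\|\mathsf D^ku^{a,\lambda}\|_{C^{2,\alpha}}\le C\lambda^{-\tau}\qquad(k\le2).\tag{3.2}$$
Let $E_{a,\lambda}$ be the enclosed region and define the reduced functional
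$$\bar{\mathcal F}(a,\lambda):=\mathcal F_{\bar g}[E_{a,\lambda}]-\tfrac{n-1}\lambda|E_{a,\lambda}|_{\bar g}.$$

**Lemma 3.1.** *We have $\nabla_a\bar{\mathcal F}=0$ if and only if $\beta^{a,\lambda}=0$. Moreover,*
$$\bar{\mathcal F}=|B_{0,1}|\lambda^{n-1}+G+\mathcal R,\qquad|\mathsf D^k\mathcal R|\le C\lambda^{n-1-2\tau}\quad(k\le2).$$

*Proof.* Because of the contact angle, the first variation has no boundary term. By (3.1) and (3.2),
$$\partial_{a_j}\bar{\mathcal F}=\lambda^{n-2}\beta_i\Big(\int_\Sigma\omega_i\omega_j+O(\lambda^{-\tau})\Big).$$
This gives the first claim.

For the second, note that $B_{a,\lambda}$ is critical for the Euclidean functional. Replacing $E_{a,\lambda}$ by $B_{a,\lambda}$ therefore changes $\bar{\mathcal F}$ by $\lambda^{n-1}$ times terms that are at least quadratic in $u$ and $\tilde g-\delta$ near $\Sigma$. For $B_{a,\lambda}$ itself, the remainder consists of integrals of $O(|\sigma|^2)$ over the two faces and of $O(|\sigma|^2/\lambda)$ over the cap.

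All these terms are $O(\lambda^{n-1-2\tau})$. Derivatives of the integrals over the cap and its flat face produce integrals over $\Sigma_{a,\lambda}$ and $\Gamma_{a,\lambda}$. So by (2.1) and (3.2) the bound persists under $\mathsf D$ and $\mathsf D^2$. ∎

Let $m\ne0$. By (2.3),
$$T(a,\lambda):=\frac{2\lambda}m\nabla_a\bar{\mathcal F}=-\frac1m\int_{B_{a,\lambda}}(x'-a)\,d\mu+\frac{2\lambda}m\nabla_a\mathcal R.$$
If $a$ moves in the direction $e$, then $\Sigma_{a,\lambda}$ has normal speed $\omega\cdot e$. If $\lambda$ varies, it has normal speed $\ell$. In both cases the speed of $\Gamma_{a,\lambda}$ within $\{x_n=0\}$ is larger by the factor $1/\sin\theta$. On $\Sigma_{a,\lambda}$ we have $x'-a=\lambda\omega'$. Using (2.2) and $\mu(B_{a,\lambda})\to m$, we find, uniformly for admissible parameters and unit vectors $e$,
$$T=a+o(\lambda),\qquad e\cdot(D_aT)e=1-Q(e)+o(1),\qquad e\cdot\partial_\lambda T=-L(e)+o(1).\tag{3.3}$$

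**Theorem 3.2.** *Let $m\neq0$ and $q_\infty<1$. For large $\lambda$, the map $T(\cdot,\lambda)$ has exactly one admissible zero $\gamma(\lambda)$. The curve $\gamma$ is smooth and $\gamma(\lambda)=o(\lambda)$. The regions $E_\lambda:=E_{\gamma(\lambda),\lambda}$ are bounded by CMC surfaces. Every CMC almost cap with admissible parameters and sufficiently small graph function bounds one of them.*

*Proof.* By (3.3), all admissible zeros are $o(\lambda)$. There are $c,d>0$ such that the symmetric matrix $D_aT$ is at least $c$ on $\{|a|\le d\lambda\}$. Also $T\cdot a>0$ on the boundary of this ball. So $\bar{\mathcal F}/m$ is strictly convex there and has exactly one critical point. It is nondegenerate and hence depends smoothly on $\lambda$.

Given a CMC almost cap, redefine $\lambda$ by $H=(n-1)/\lambda$. Then adjust $a$ by the implicit function theorem so that $\int u\,\omega_i=0$. The new graph function is still small, and the new parameters are admissible for $\varepsilon/2$. We have obtained a solution of (3.1) with $\beta=0$. Hence $u=u^{a,\lambda}$ and $T(a,\lambda)=0$. ∎

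### 3.2 Construction of Surfaces of Willmore Type

Let $h$ be a function on $\{\frac12\le|x|\le2\}\subset\mathbb R^2$ that is small in $C^l$, with $l$ large. Let $\chi$ be a radial cutoff that vanishes near $|x|\le\frac12$ and equals $1$ for $|x|\ge\frac34$. The shear $(x,z)\mapsto(x,z+\chi h(x))$ maps the plane to the graph of $h$ near the unit circle. It pulls $\delta$ back to a metric close to $\delta$.

For radial graphs $u$ over $\mathbb S^2_+$ in this metric, consider
$$W=\alpha H+\beta_i\omega_i,\qquad\text{area}=2\pi,\qquad\int u\,\omega_i=0,\tag{3.4}$$
together with orthogonality and the boundary condition in (1.1). The linearization at $h=0$ is the one in [1, Section 2]. The operator $\Delta(\Delta+2)$ with $\partial_\eta u=\partial_\eta\Delta u=0$ has kernel and cokernel $\operatorname{span}\{1,\omega_1,\omega_2\}$, and the constraints and multipliers remove both. So (3.4) has a unique small solution in $C^{4,\alpha}$. For $l$ large it depends on $h$ in a $C^6$ way. Let $\mathcal W[h]$ denote its energy.

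In the situation of Theorem 1.3, move the origin to $(\lambda\xi,\,b\log\lambda+c)$ with $|\xi|\le\frac14$ and scale by $1/\lambda$. Over the annulus, $S$ becomes the graph of
$$h_{\xi,\lambda}=\frac b\lambda\log|\cdot+\xi|+O(\lambda^{-2-\epsilon}).$$
Put $\bar{\mathcal W}(\xi,\lambda):=\mathcal W[h_{\xi,\lambda}]$.

**Lemma 3.3 (Willmore Energy Expansion).** *There is a smooth function $\Phi(\xi)=\Phi(0)+2\pi|\xi|^2+O(|\xi|^3)$ such that*
$$\bar{\mathcal W}(\xi,\lambda)=2\pi-\frac{2\pi b}\lambda+\frac{b^2}{\lambda^2}\Phi(\xi)+O(\lambda^{-2-\epsilon}).$$
*The error bound persists under two applications of $\partial_\xi$ or $\lambda\partial_\lambda$.*

The proof is in Appendix A.4.

## 4 Proof of the Main Theorems

We replace the volume constraint by a penalty and put
$$\mathcal J_V[E]:=\mathcal F[E]+\frac{2n}{\lambda_V}\big||E|_g-V\big|.$$
The same functional for $\bar g$ is denoted by $\bar{\mathcal J}_V$. Since $I_0$ is increasing and concave with $I_0(0)=0$,
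$$I_0(v)+\frac{2n}{\lambda_V}|v-V|\ge I_0(V)+\frac n{\lambda_V}|v-V|\qquad\text{for all }v\geq0.\tag{4.1}$$
We say that $E$ is *$d$-trapped* at $(a,\lambda)$ if $E\triangle B_{a,\lambda}\subset\{\,||x-y|-\lambda|\le d\lambda\}$. The next two lemmas are proved in Section 5.

**Lemma 4.1 (Comparison with Caps).** *Let $R$ be large and $\lambda\ge R$. Let $E\subset\mathbb R^n_+$ satisfy $|E|=|B_{0,\lambda}|$ and put $a=|E|^{-1}\int_Ex'$. If $E$ is $\frac12(1-\cos\theta)$-trapped at $(a,\lambda)$, then*
$$\mathcal F_{\bar g}[E]\ge I_0(|E|_{\bar g})+G(a,\lambda)-C\lambda^{n-1-2\tau},$$
*where $C$ does not depend on $E$, $a$ or $\lambda$.*

**Lemma 4.2 (Truncation).** *Let $\lambda=\lambda_V$ be large and $|E\triangle B_{a,\lambda}|_{\bar g}\le t\lambda^n$ with $t$ small. Then there is a set $E'$ that is $Ct^{1/n}$-trapped at $(a,\lambda)$ and satisfies either $E'=E$ or $\bar{\mathcal J}_V[E']<\bar{\mathcal J}_V[E]$. For $a=0$ the same holds in $M$ with $\mathcal J_V$.*

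### 4.1 Proof of Theorem 1.1

Write $\lambda=\lambda_V$ and $J(V):=\inf\mathcal J_V\le I(V)$.

*Upper bound.* Let $a=0$ or $a=2\lambda e_1$. Choose $\lambda'$ such that $B:=B_{a,\lambda'}$ has volume $V$ in $M$. Then $V-|B|=O(\lambda^{n-\tau})$. Expanding in $\sigma$ and using $I_0''=O(\lambda^{-n-1})$, we get
$$\mathcal F[B]=I_0(|B|)+I_0'(|B|)(V-|B|)+G(a,\lambda')+o(\lambda)=I_0(V)+G(a,\lambda')+o(\lambda).$$
By (2.4), the better of the two choices of $a$ gives "$\le$" in (1.3).

*Lower bound.* Let $E\subset M$ be any set with $\mathcal J_V[E]\le J(V)+1$. All estimates below are uniform in $E$. The set $\tilde E:=E\cap\{|x|>2R\}$ satisfies
$$\bar{\mathcal J}_V[\tilde E]\le\mathcal J_V[E]+C\le I_0(V)+o(\lambda).$$
By the coercivity (5.5), its volume is $O(\lambda^n)$ and its perimeter is $O(\lambda^{n-1})$.

Hence the Euclidean penalized energy of $E\cap\{|x|>\sqrt\lambda\}$ is at most $(1+o(1))I_0(V)$. By (4.1), this set has volume $(1+o(1))V$ and deficit $o(\lambda^{n-1})$. Now (2.5) gives a point $a$ with $|\tilde E\triangle B_{a,\lambda}|=o(\lambda^n)$.

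Apply Lemma 4.2 to $\tilde E$. The resulting set $E'$ is $o(1)$-trapped at $(a,\lambda)$. Its own volume radius and horizontal barycenter therefore differ from $\lambda$ and $a$ by $o(\lambda)$, so Lemma 4.1 applies to it. Together with (4.1) and (2.4) we obtain
$$\mathcal J_V[E]\ge\bar{\mathcal J}_V[E']-C\ge I_0(V)-\frac{m\lambda}4\Big(\sin^2\theta-\frac{|a|^2}{\lambda^2}\Big)_+-o(\lambda).\tag{4.2}$$
This proves (1.3).

*Existence.* Let $m>0$. Comparing (4.2) with the upper bound gives $a=o(\lambda)$. Thus every $E$ as above satisfies $|E\triangle B_{0,\lambda}|_g=o(\lambda^n)$. By Lemma 4.2 in $M$, for fixed large $V$ there is a minimizing sequence for $\mathcal J_V$ inside a bounded set. Compactness and the lower semicontinuity of the capillary energy give a minimizer. The same lemma shows that every minimizer is $o(1)$-trapped at $(0,\lambda)$.

*Shape.* After scaling by $1/\lambda$, the minimizers of $\mathcal J_V$ satisfy the assumptions of (R). Since they are trapped, their entire free surface is a $C^1$-small graph over $\Sigma$. Volume preserving variations show that it has constant mean curvature $H$ and contact angle $\theta$. General variations give $\lambda|H|\le2n$, with equality if $|E|_g\ne V$.

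Schauder theory for the oblique boundary problem improves the convergence to $C^{2,\alpha}$. Hence $\lambda H\to n-1$, which forces $|E|_g=V$. So $J(V)=I(V)$, and the two problems have the same minimizers. ∎

### 4.2 Uniqueness and Foliation

*Proof of Theorem 1.2 (1).* Take the family from Theorem 3.2. Differentiating $T(\gamma(\lambda),\lambda)=0$ gives
$$(D_aT)\dot\gamma=-\partial_\lambda T.\tag{4.3}$$
The decay of $g$ implies $|Q|+|L|\le C\lambda^{n-2-\tau}=o(\lambda^\tau)$. Since $D_aT\ge c$, we get $\dot\gamma=o(\lambda^\tau)$. By (3.2), the normal speed of the family is
$$1-\omega_n\cos\theta+\dot\gamma\cdot\omega+O\big(\lambda^{-\tau}(1+|\dot\gamma|)\big).\tag{4.4}$$
As $\int_\Sigma\omega_i=0$, it follows that
$$\frac d{d\lambda}|E_\lambda|_g=\lambda^{n-1}\Big(\int_\Sigma\ell+o(1)\Big)>0.$$
If $m>0$, Theorems 1.1 and 3.2 show that each minimizer of large volume is some $E_\lambda$. Its volume determines $\lambda$. ∎

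*Proof of Theorem 1.2 (2).* Choose $v\in(v_\infty,1)$ and write $\dot\gamma=te$ with $t\ge0$ and $|e|=1$. By (3.3) and (4.3),
$$t\big(1-Q(e)+o(1)\big)=L(e)+o(1)\le\sin\theta\,(v-Q(e))+o(1).$$
Therefore
$$1-\frac t{\sin\theta}\ge\frac{1-v+o(1)}{1-Q(e)+o(1)}\ge c\lambda^{-(n-2-\tau)}.$$
The main term in (4.4) is at least $1-\sqrt{\cos^2\theta+t^2}\ge\frac12(\sin^2\theta-t^2)$. It dominates the error, because $n-2-\tau<\tau$. So the normal speed is positive.

The regions $E_\lambda$ are thus strictly nested, and they exhaust $M$ since $\gamma=o(\lambda)$. The map $(\lambda,p)\mapsto\gamma(\lambda)+\lambda f_{u^{\gamma(\lambda),\lambda}}(p)$ is then a bijective local diffeomorphism onto the complement of a compact set. ∎

*Proof of Theorem 1.3.* By Lemma 3.3 and the implicit function theorem, $\bar{\mathcal W}(\cdot,\lambda)$ has a critical point $\xi(\lambda)$ with $|\xi|+\lambda|\dot\xi|=O(\lambda^{-\epsilon})$.

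Varying $\xi$ preserves both the area and the orthogonality to $S$. By the boundary condition in (1.1), the first variation of $\mathcal W$ has no boundary term [1]. Up to sign, $\partial_{\xi_j}\bar{\mathcal W}$ therefore equals $\beta_i(\int\omega_i\omega_j+o(1))$. Hence $\beta=0$ at $\xi(\lambda)$, and the surface is of Willmore type.

In the original coordinates it is
$$\lambda\xi(\lambda)+(b\log\lambda+c)e_3+\lambda\omega+O(1),$$
where the last term stays bounded under $\lambda\partial_\lambda$. It meets $S$ orthogonally and, after scaling, is close to $\mathbb S^2_+$, so its interior lies in $\Omega$. Its normal speed is $1+o(1)$. We conclude as in the previous proof. ∎

### 4.3 Construction of the Non-Nested Case

We prove Theorem 1.2 (3). Put $\kappa:=v/2\in(\frac12,1)$, $r_j:=2^{j^2}$ and $\varepsilon_j:=2^{-j}$. Let $\zeta\ge0$ be a smooth, radially nonincreasing function on $\mathbb R^2$, supported in the unit disc, with $\int\zeta(0,s)\,ds=1$. Define
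$$f(x):=c_0(1+|x|^2)^{-5/4}+\sum_{j\ge j_0}\frac\kappa{\varepsilon_jr_j^2}\,\zeta\Big(\frac{x-r_je_1}{\varepsilon_jr_j}\Big).$$
The $j$-th bump has integral $O(\varepsilon_j)$. So we can choose $j_0$ and $c_0>0$ such that $\int f=1$.

Define $\psi$ by $\nabla\psi=\frac x{2\pi|x|^2}*f$, so that $\Delta\psi=f$. For $k\geq1$, the $j$-th bump contributes at most $C_k\varepsilon_j(\varepsilon_jr_j+|x-r_je_1|)^{-k}$ to $|\nabla^k\psi|$. Since $\varepsilon_j^{-1}=r_j^{o(1)}$,
$$|\nabla^k\psi|\le C_k(1+|x|)^{\frac1{10}-k}.$$
Let $\Omega:=\{x_3>t\psi\}$. Then $H^S=tf+O(t^3(1+|x|)^{-3})$, which is positive everywhere for small $t>0$. By Appendix A.3, $\bar\Omega$ is an asymptotically flat half-space with $m=2t$.

Let $\lambda\to\infty$ and $a/\lambda\to0$. The circle $\Gamma_{a,\lambda}$ has radius $\lambda\sin\theta$, and up to $o(1)$ only the bumps contribute to $Q$ and $L$. The circle meets at most one bump. There $\lambda\sin\theta/r_j\to1$ and $\omega'\to\sin\theta\,e_1$, and at the scale of the bump the circle tends to a line. Hence
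$$Q(e)=\kappa p\,(e\cdot e_1)^2+o(1),\qquad L(e)=\kappa p\sin\theta\,(e\cdot e_1)+o(1).$$
Here $p\in[0,1]$ is a line integral of $\zeta$, and $p=1$ if $r_je_1\in\Gamma_{a,\lambda}$. So $q_\infty=\kappa<1$ and $v_\infty=2\kappa=v$.

By continuity, for each large $j$ there is $\lambda_j$ with $r_je_1\in\Gamma_{\gamma(\lambda_j),\lambda_j}$. Equations (3.3) and (4.3) give
$$\dot\gamma(\lambda_j)=\frac{\kappa\sin\theta}{1-\kappa}\,e_1+o(1).$$
At the boundary points $\omega=(\pm\sin\theta\,e_1,\cos\theta)$, the speed (4.4) tends to $\sin^2\theta\,(1\pm\frac\kappa{1-\kappa})$. These two limits have opposite signs. Thus for $\lambda$ slightly larger than $\lambda_j$, neither of $E_\lambda$ and $E_{\lambda_j}$ contains the other. ∎

## 5 Proofs of Lemmas 4.1 and 4.2

### 5.1 Proof of Lemma 4.1

Write $B=B_{a,\lambda}$ and let $\mathcal D$ be the deficit of $E$. Put
$$\mathcal N:=\{x\in\mathbb R^n_+\mid||x-y|-\lambda|\le\tfrac12(1-\cos\theta)\lambda\},\qquad\varrho:=\min\{R+|x|,\lambda\},\qquad w:=\varrho^{-\tau}.$$
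Then $w\le R^{-\tau}$, $|\sigma|\le Cw$ and $|\nabla\sigma|+|\sigma|/\lambda\le C\varrho^{-1-\tau}$. No constant in this proof depends on $R$, $a$, $\lambda$ or $E$.

**Step 1: Quadratic terms.** Since $2\tau<n-1$, we have $\int_{D_E}w^2+\lambda^{-1}\int_Ew^2\le C\lambda^{n-1-2\tau}$. Moreover,
$$|\operatorname{div}(w^2\omega)|\le C(\varrho^{-1-2\tau}+|x-y|^{-1-2\tau}).$$
The identity $1=\nu\cdot\omega+\frac12|\nu-\omega|^2$, the divergence theorem and (2.6) give
$$\int_{\Sigma_E}w^2\le\int_E|\operatorname{div}(w^2\omega)|+\int_{D_E}w^2+CR^{-2\tau}\mathcal D\le C\lambda^{n-1-2\tau}+CR^{-2\tau}\mathcal D.\tag{5.1}$$
Expanding the area and volume elements of $\bar g$, we obtain
$$\mathcal F_{\bar g}[E]-\tfrac{n-1}\lambda|E|_{\bar g}\ge I_0(|E|)-\tfrac{n-1}\lambda|E|+\mathcal L_\lambda[E]+(1-CR^{-2\tau})\mathcal D-C\lambda^{n-1-2\tau}.\tag{5.2}$$

**Step 2: The linear term as a volume integral.** Near $\mathcal N$ define
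$$Z:=\frac{e_n-\omega_n\omega}{1-\lambda^2\cos^2\theta/|x-y|^2},\qquad Y:=\tfrac12(\operatorname{tr}_\omega\sigma)\,\omega+\tfrac12\big(\cos\theta\operatorname{tr}_{e_n}\sigma-\omega_n\operatorname{tr}_\omega\sigma\big)Z.$$
The denominator is bounded away from zero, so $|Z|+\lambda|\nabla Z|\le C$. Also $Z\perp\omega$, and $Z_n=1$ on $\{x_n=0\}$. Thus $Y\cdot\omega=\frac12\operatorname{tr}_\omega\sigma$ everywhere, and $Y_n=\frac12\cos\theta\operatorname{tr}_{e_n}\sigma$ on $\{x_n=0\}$.

Put $q:=\operatorname{div}Y-\frac{n-1}{2\lambda}\operatorname{tr}\sigma$, so that $|q|\le C\varrho^{-1-\tau}$. The divergence theorem gives
$$\mathcal L_\lambda[E]-G(a,\lambda)=\int_{\mathcal N}(\chi_E-\chi_B)\,q+\int_{\Sigma_E}\big(\tfrac12\operatorname{tr}_\nu\sigma-Y\cdot\nu\big).\tag{5.3}$$
The last integrand vanishes for $\nu=\omega$. It is therefore bounded by $Cw|\nu-\omega|$.

**Step 3: Slicing.** Let $\Sigma^r:=\mathcal N\cap\{|x-y|=r\}$. Since $1+\tau<n-1$, for $z\in\Sigma^r$ and $s\le8\lambda$ we have
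$$\int_{\Sigma^r\cap B_s(z)}\varrho^{-1-\tau}\le Cs^{n-2-\tau}.$$
On the ball of radius $\varrho(z)/2$ about $z$ we have $\varrho\ge\varrho(z)/2$. Using this on that ball, and the last estimate on the dyadic annuli outside it, we get
$$\int_{\Sigma^r}|x-z|^{2-n}|q(x)|\,d\mathcal H^{n-1}(x)\le Cw(z).$$

The slices are uniformly bi-Lipschitz to $(n-1)$-balls. Hence a function $\varphi$ on $\Sigma^r$ with mean $\bar\varphi$ satisfies
$$|\varphi(x)-\bar\varphi|\le C\int_{\Sigma^r}|x-z|^{2-n}\,d|D\varphi|(z).$$
This is [12, Lemma 7.16], extended to $BV$ by approximation. Take $\varphi=\chi_E|_{\Sigma^r}$ and note that $\chi_B$ is constant on $\Sigma^r$. Writing $\chi_E-\chi_B=(\varphi-\bar\varphi)+(\bar\varphi-\chi_B)$, we find for almost every $r$
$$\Big|\int_{\Sigma^r}(\chi_E-\chi_B)q\Big|\le C\int_{\Sigma^r}w\,d|D\varphi|+C\lambda^{-1-\tau}\mathcal H^{n-1}\big((E\triangle B)\cap\Sigma^r\big).$$

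We integrate in $r$. The coarea factor of $|x-y|$ on $\Sigma_E$ is $\sqrt{1-(\nu\cdot\omega)^2}\le|\nu-\omega|$. Combining this with (5.3), the Cauchy–Schwarz inequality, (2.6) and (5.1) gives
$$\begin{aligned}|\mathcal L_\lambda[E]-G(a,\lambda)|&\le C\int_{\Sigma_E}w|\nu-\omega|+C\lambda^{-1-\tau}|E\triangle B|\\&\le C\big(\lambda^{n-1-2\tau}\mathcal D\big)^{1/2}+CR^{-\tau}\mathcal D.\end{aligned}\tag{5.4}$$

**Step 4: Conclusion.** Insert (5.4) into (5.2). For $R$ large, Young's inequality absorbs all errors involving $\mathcal D$ into the positive deficit term. Finally, concavity gives
$$I_0(|E|)+\tfrac{n-1}\lambda\big(|E|_{\bar g}-|E|\big)\ge I_0(|E|_{\bar g}).$$
This proves the lemma. ∎

### 5.2 Proof of Lemma 4.2

For $F\subset\mathbb R^n_+$ of finite volume, projection gives $\mathcal H^{n-1}(D_F)\le\mathcal H^{n-1}(\Sigma_F)$. So for $R$ large
$$\mathcal F_{\bar g}[F]\ge c\,\mathcal H^{n-1}(\Sigma_F)\ge c'|F|^{\frac{n-1}n}.\tag{5.5}$$
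Bounded sets $F\subset M$ satisfy $\mathcal H^{n-1}_g(\Sigma_F)\ge c|F|_g^{(n-1)/n}$. This follows by combining the relative isoperimetric inequalities of the end and of a large connected compact part.

Let $B_r:=B_r(y)\cap\mathbb R^n_+$. For $r>\lambda$ put $E_r:=E\cap B_r$, and for $r<\lambda$ put $E_r:=E\cup B_r$. Let $v(r)$ be the volume of $F_r:=E\triangle E_r$. For almost every $r$,
$$\mathcal F[E]-\mathcal F[E_r]\ge\mathcal H^{n-1}(\Sigma_{F_r})\mp\cos\theta\,\mathcal H^{n-1}(D_{F_r})-C|v'(r)|.$$
Here the upper sign applies for $r>\lambda$, and areas are taken in the metric under consideration.

For $r>\lambda$ we use (5.5). This also applies in $M$, because there $a=0$ and so $F_r\subset\{|x|>2R\}$. For $r<\lambda$ we use $\cos\theta\ge0$ and the isoperimetric inequality. The penalty changes by at most $2nv/\lambda\le Ct^{1/n}v^{(n-1)/n}$. For small $t$, passing from $E$ to $E_r$ therefore lowers the penalized energy by at least
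$$c\,v(r)^{\frac{n-1}n}-C|v'(r)|.$$

Let $d=C_1t^{1/n}$ with $C_1$ large. If this expression is positive on a set of $r\in(\lambda,(1+d)\lambda)$ of positive measure, replace $E$ by one such $E_r$. Otherwise $(v^{1/n})'\le-c$ wherever $v>0$ in this interval. Since $v\le t\lambda^n$, this forces $v((1+d)\lambda)=0$, and we keep $E$. Repeating the argument on $((1-d)\lambda,\lambda)$ gives $E'$. ∎

## A Computations

### A.1 Proof of Lemma 2.1

Put $U:=\operatorname{div}\sigma-\nabla\operatorname{tr}\sigma$. The two densities of $\mu$ are $\operatorname{div}U$ and $U_n+\partial_i\sigma_{in}$. By the divergence theorem, $\mu(\{|x|<r\})$ is the expression in (1.2). So $\mu(\mathbb R^n_+)=m$.

Write $B=B_{a,\lambda}$, let $D$ be its flat face, and put $z:=x-y$. On $D$ we have $z_n=\lambda\cos\theta$. Integration by parts gives
$$\int_B\tfrac12(\lambda^2-|z|^2)\,d\mu=\int_Bz\cdot U+\int_Dz_i\sigma_{in},$$
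$$\int_Bz\cdot U=-\lambda\int_{\Sigma_{a,\lambda}}\operatorname{tr}_\omega\sigma+(n-1)\int_B\operatorname{tr}\sigma-\int_Dz_i\sigma_{in}+\lambda\cos\theta\int_D\operatorname{tr}_{e_n}\sigma.$$
So the first integral equals $-2\lambda G$, which is (2.3).

Finally, $(1-|x-y|^2/\lambda^2)_+$ differs from $(1-|y|^2/\lambda^2)_+$ by at most $\min\{1,2|x|/\lambda\}$. Dominated convergence gives (2.4). ∎

### A.2 The Kernel of the Linearized CMC Problem

Write a solution of $(\Delta+n-1)u=0$ as a sum of terms $z(s)Y_k$, where $Y_k$ is a spherical harmonic of degree $k$ on $\mathbb S^{n-2}$. For each $k$, the solutions $z$ that are regular at $s=0$ form a one-dimensional space. The boundary condition says that
$$P(s):=\sin^{n-2}s\,(z'\sin s-z\cos s)$$
vanishes at $s=\theta$.

For $k=0$ we have $z=\cos s$ and $P(\theta)\ne0$. For $k=1$ we have $z=\sin s$ and $P\equiv0$. For $k\ge2$, take $z>0$ for small $s>0$. Then $P(0)=0$ and
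$$P'=\big(k(k+n-3)-(n-2)\big)\,z\sin^{n-3}s.$$
As long as $z>0$, we have $P>0$ and $z/\sin s$ increases. So $z$ stays positive and $P(\theta)>0$. The kernel is therefore spanned by the $\omega_i$.

### A.3 Euclidean Domains

Let $\Omega=\{x_n>\psi\}$ outside a compact set. Assume that $|\nabla^k\psi|\le C|x'|^{1-\tau-k}$ for $1\le k\le5$ and that $H^S$ is integrable. Let $\chi$ be a cutoff on the unit hemisphere that equals $1$ near the equator and $0$ near the pole. For large $|x|$ put
$$\Psi(x):=\chi\big(\tfrac x{|x|}\big)\psi(x')+\Big(1-\chi\big(\tfrac x{|x|}\big)\Big)\psi(|x|e_1),$$
and extend $\Psi$ smoothly to $\mathbb R^n_+$. Then $|\nabla^k\Psi|\le C|x|^{1-\tau-k}$ for $1\le k\le 5$. So $x\mapsto x+\Psi e_n$ is an asymptotically flat chart, with
$$g=\delta+d\Psi\otimes dx_n+dx_n\otimes d\Psi+d\Psi\otimes d\Psi.$$
The quadratic term does not contribute to (1.2). For the linear term, $U=(\Delta\Psi)e_n-\nabla\partial_n\Psi$ is divergence free and $U_n=\partial_i\partial_i\Psi$. Each of the two integrals in (1.2) therefore equals $\int_{|x'|=r}\partial_r\psi+o(1)$.

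### A.4 Proof of Lemma 3.3

For a disc meeting $S$ orthogonally along $\Gamma$, the Gauß–Bonnet theorem gives
$$\mathcal W=2\pi+\frac12\int|A^0|^2-\int_\Gamma\mathrm{II}^S(\mathbf t,\mathbf t),\tag{A.1}$$
where $A^0$ is the traceless second fundamental form and $\mathbf t$ is the unit tangent of $\Gamma$. Hence
$$\mathcal W[h]=2\pi-\int_{\mathbb S^1}\partial_rh+\mathcal Q(h)+O(\|h\|_{C^l}^3)$$
for a continuous quadratic form $\mathcal Q$. By uniqueness in (3.4), $\mathcal Q$ is rotation invariant.

The flux of $\log|\cdot+\xi|$ through $\mathbb S^1$ is $2\pi$. Taylor's theorem thus gives the expansion, including its derivatives, with $\Phi(\xi):=\mathcal Q(\log|\cdot+\xi|)$. In complex notation,
$$\log|x+\xi|=\log|x|+\operatorname{Re}\frac\xi x-\frac12\operatorname{Re}\frac{\xi^2}{x^2}+O(|\xi|^3).$$
Different angular frequencies are $\mathcal Q$-orthogonal. So $\Phi(\xi)=\Phi(0)+\mathcal Q(h_1)|\xi|^2+O(|\xi|^3)$, where $h_1:=x_1/|x|^2$.

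It remains to compute $\mathcal Q(h_1)$. For $h=th_1$, let $t\varphi$ be the first order outward displacement of the solution, viewed in Euclidean space. Linearizing (3.4) and the two boundary conditions, as in [15], gives $\Delta(\Delta+2)\varphi\in\operatorname{span}\{1,\omega_1,\omega_2\}$ and
$$\partial_\eta\varphi=h_1-\partial_rh_1=2\omega_1,\qquad\partial_\eta(\Delta+2)\varphi=2\partial_r^2h_1=4\omega_1.$$
This determines $\varphi$ modulo $\operatorname{span}\{1,\omega_1,\omega_2\}$. The harmonic function $-2\omega_1/(1+\omega_3)$ is a solution. In the stereographic coordinate $\zeta$ it equals $-2\operatorname{Re}\zeta$, and
$$\frac12\int|A^0|^2=\frac{t^2}2\int_{\mathbb S^2_+}|(\nabla^2\varphi)^0|^2+O(t^3)=4t^2\int_{|\zeta|<1}|\zeta|^2+O(t^3)=2\pi t^2+O(t^3).$$

On the equator $\varphi$ is affine. So up to $O(t^2)$, the projection of $\Gamma$ to the plane is a round circle enclosing $0$. Over such a circle, $\int\nabla^2h_1(\mathbf t,\mathbf t)$ is a multiple of the flux of $h_1$, which vanishes. The last term in (A.1) is therefore $O(t^3)$, and $\mathcal Q(h_1)=2\pi$. ∎
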